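\documentclass[11pt]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\WP}{WP}
\DeclareMathOperator{\hyp}{hyp}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Optimal fellow travelling on the modular surface]{Optimal fellow travelling of Weil--Petersson geodesics on the modular surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare Weil--Petersson (WP) and hyperbolic geodesics in the universal cover of the modular surface. For any two points, thick or thin, we prove that the two geodesic segments joining them stay within hyperbolic distance
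\[
\log \frac{\Gamma(1/3)}{\sqrt{\pi}\,\Gamma(5/6)}=0.2919\ldots
\]
of each other along their whole length, and that this constant is best possible. The proof rests on an identity which writes the differential of the conformal factor between the two metrics as a convex combination of differentials of height functions.

We also show that the circle map from WP directions to hyperbolic directions is H\"older continuous with exponent $2/3$, and with no larger exponent.
\end{abstract}

\maketitle

\section{Introduction}

The modular surface is the moduli space of once-punctured tori. Its universal cover $\HH=\{\tau=x+iy : y>0\}$ carries the hyperbolic metric $g_{\hyp}=|d\tau|^2/y^2$ and the incomplete Weil--Petersson metric $g_{\WP}$. Distinct points $p,q\in\HH$ are joined by a hyperbolic segment $\gamma_{\hyp}[p,q]$ and by a unique WP segment $\gamma_{\WP}[p,q]$; see \cite{Wol87}. All distances below are hyperbolic.

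Gadre \cite[Theorem 1.1]{Gad} proved that there is a constant $R$ such that, for $p$ and $q$ in the thick part, the thick pieces of the two segments $R$-fellow travel. That theorem leaves out the cusp excursions, and its constant, which comes from the stability of quasi-geodesics, is not explicit. We remove both restrictions to the thick part and find the best constant. Put
\begin{equation}\label{e.beta}
\beta=\int_0^1\sqrt{\frac{t^3}{1-t^3}}\,dt=\frac{\sqrt\pi\,\Gamma(5/6)}{\Gamma(1/3)}=0.74683\ldots,\qquad R_*=\log\frac1\beta=0.29191\ldots.
\end{equation}
By a WP \emph{ray} or \emph{line} we mean a geodesic that is maximally extended in one or both directions. Its WP length may be finite.

\begin{theorem}\label{t.main}
\leavevmode
\begin{enumerate}
\item For any distinct $p,q\in\HH$, the closest point projection to the hyperbolic line through $p$ and $q$ maps $\gamma_{\WP}[p,q]$ homeomorphically onto $\gamma_{\hyp}[p,q]$, and moves every point of $\gamma_{\WP}[p,q]$ by less than $R_*$.
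\item Every WP ray or line has well-defined ideal endpoints in $\partial \HH$. It is within Hausdorff distance $R_*$ of the hyperbolic ray or line with the same endpoints.
\item The constant is optimal, even for thick endpoints: the Hausdorff distance between $\gamma_{\WP}[i-n,i+n]$ and $\gamma_{\hyp}[i-n,i+n]$ tends to $R_*$ as $n\to\infty$. In (2), the distance equals $R_*$ for every ray whose endpoint is an irrational number with unbounded continued fraction coefficients.
\end{enumerate}
\end{theorem}

Corollary \ref{c.geodesic} and Lemma \ref{l.cusp} come from an analysis of the function $J$ defined by
\begin{equation}\label{e.J}
g_{\WP}=\frac{\pi^2}{2J}\,g_{\hyp},
\end{equation}
and they give the following picture. Every WP geodesic has hyperbolic geodesic curvature less than $1/2$, and $J$ is bounded below. In particular, the fellow travelling also holds in the WP metric.

The number $R_*$ is the deviation of the geodesics of the cusp model $|d\tau|^2/y^3$, so it is not hard to see that no smaller constant works. The difficulty is the upper bound. No passage through the thick part, and no succession of excursions, may add anything to the model deviation. This calls for estimates on $J$ that hold everywhere and are also accurate to second order at the cusp. We obtain them from the identity
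\[
dJ=\sum_{(a,b)\in\ZZ^2\setminus\{0\}}p_{a,b}\; d\Big(\frac{y}{|a+b\tau|^2}\Big),\qquad p_{a,b}\geqslant0,\quad \sum p_{a,b}=1,
\]
where the weights depend on $\tau$. It yields $J\geqslant y+(12\log 2)/\pi$ on all of $\HH$, and a barrier argument then finishes the proof.

\subsection{The circle map:}
Fix a base-point $p$. As the metrics are conformal, they share the circle $S^1$ of directions at $p$. Let $\psi(v)$ be the direction of the hyperbolic ray that has the same endpoint as the WP ray with direction $v$. Gadre defined $\psi$ on recurrent directions, extended it to a homeomorphism, and proved that it sends Lebesgue measure to a singular measure \cite[Section 4 and Theorem 1.2]{Gad}. We determine its H\"older regularity.

\begin{theorem}\label{t.holder}
The homeomorphism $\psi$ is H\"older continuous with exponent $2/3$, and with no larger exponent. Its inverse is H\"older continuous with exponent $\sqrt{2/3}$.
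\end{theorem}

It follows that Gadre's singular measure vanishes on every set of Hausdorff dimension less than $\sqrt{2/3}=0.816\ldots$. We do not claim that this second exponent is optimal.

\subsection{Related work and non-exceptional moduli spaces:}
The leading term $|d\tau|^2/y^3$ of the WP metric is classical; see for instance \cite{McM}. Finer asymptotic expansions are due to Obitsu--Wolpert \cite{OW} and Melrose--Zhu \cite{MZ}. Gadre \cite[Lemma 3.1]{Gad} describes the shape of an excursion up to multiplicative constants.

For general surfaces, Brock--Masur--Minsky \cite{BMM} showed that a WP line that stays in a given thick part is at bounded distance from a Teichm\"uller line, and Hamenst\"adt \cite{Ham} constructed a measurable conjugacy between the two flows. On the other hand, Brock--Modami \cite{BM} found recurrent WP rays with non-uniquely ergodic ending laminations, a behaviour that Masur's criterion forbids for Teichm\"uller rays. Our results concern complex dimension one only.

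\section{The conformal factor}\label{s.factor}

We normalise the WP norm of a harmonic Beltrami differential by $\|\nu\|^2=\int|\nu|^2\,dA$, where $dA$ is hyperbolic area on the punctured torus. We use two standard facts; for surfaces with punctures see \cite{TZ,Wol10}.
\begin{itemize}
\item (Ahlfors \cite{Ahl}.) Let $\nu\neq 0$ be harmonic, and use the Beltrami coefficients $t\nu$, with $t\in\CC$ small, to define a local co-ordinate $t$ on Teichm\"uller space. Then the first derivatives of the WP metric tensor vanish at $t=0$.
\item (Tromba \cite{Tro}, Wolpert \cite{Wol86}.) Let $D=-2(\Delta_X-2)^{-1}$, where $\Delta_X$ is the hyperbolic Laplacian of the punctured torus $X$. The Gauss curvature of $g_{\WP}$ at $X$ is
\begin{equation}\label{e.TW}
-4\|\nu\|^{-4}\int|\nu|^2D(|\nu|^2)\,dA .
\end{equation}
\end{itemize}
The second fact is needed only for Theorem \ref{t.holder}.

The function $J$ is invariant under $\mathrm{SL}(2,\ZZ)$ and under $\tau\mapsto-\bar\tau$. Let $\mathcal F=\{|x|\leqslant1/2,\ |\tau|\geqslant1\}$ be the usual fundamental domain. Recall that a point of $\mathcal F$ maximises $y$ in its orbit. The symbols $\nabla$ and $\Delta$ without subscripts are Euclidean.

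\subsection{The differential of $J$:}
Let $\Lambda=\ZZ+\tau\ZZ$, and write the hyperbolic metric of $(\CC\setminus\Lambda)/\Lambda$ as $|dz|/w$. Let $\av{\cdot}$ denote the average over the flat torus $\CC/\Lambda$, and put
\[
\mu=w^2,\qquad I=\av{\mu},\qquad \nu=\mu/I .
\]
The quadratic differentials are the multiples of $dz^2$, so $\nu$ is a harmonic Beltrami differential. Its squared norm is $y/I$.

For $\lambda=a+b\tau\in\Lambda$, let $\hat\nu_\lambda$ be the Fourier coefficient of $\nu$ at the character $e_\lambda(z)=\exp(2\pi i\im(\bar\lambda z)/y)$. For $\lambda\ne0$, we regard $y_\lambda=y/|a+b\tau|^2$ as a function on $\HH$, with $a$ and $b$ fixed. It is a multiple of the height function of a cusp, so its hyperbolic gradient has norm $y_\lambda$. Equivalently, $|\nabla y_\lambda|=|\lambda|^{-2}$. We also have
\[
-\Delta e_\lambda=\frac{4\pi^2}{y\,y_\lambda}\,e_\lambda .
\]

\begin{proposition}\label{p.identity}
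We have $J=2\pi^2I/y$. The numbers $p_\lambda=2J|\hat\nu_\lambda|^2/y_\lambda$ satisfy
\begin{equation}\label{e.identity}
\sum_{\lambda\neq0}p_\lambda=1,\qquad dJ=\sum_{\lambda\ne0}p_\lambda\,dy_\lambda .
\end{equation}
\end{proposition}

\begin{proof}
The affine maps $z\mapsto z+m\bar z$, with $|m|<1$, give a co-ordinate $m$ on Teichm\"uller space centred at $\tau$. In this co-ordinate
\begin{equation}\label{e.disc}
g_{\hyp}=\frac{4|dm|^2}{(1-|m|^2)^2},\qquad y_\lambda(m)=\frac{y\,(1-|m|^2)}{|\lambda+m\bar\lambda|^2}.
\end{equation}
Let $F$ be a quasiconformal map of $\CC$ with Beltrami coefficient $t\nu$. After multiplication by a constant, $F(z)$ is the sum of $z+m(t)\bar z$ and a $\Lambda$-periodic function. Then $m(t)=\av{F_{\bar z}}$ is the co-ordinate of the deformed torus.

We have $F_z=1+TF_{\bar z}$, where the periodic Beurling transform $T$ kills constants and multiplies $e_\lambda$ by $-\bar\lambda/\lambda$. The Beltrami equation becomes $F_{\bar z}=t\nu(1+TF_{\bar z})$. Solving it by a Neumann series in $L^2$ gives
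\[
m(t)=t+At^2+O(t^3),\qquad A=\av{\nu\,T\nu}=-\sum_{\lambda\ne0}|\hat\nu_\lambda|^2\,\frac{\bar\lambda}{\lambda}.
\]
In particular, $\nu$ represents $\partial/\partial m$, which has hyperbolic norm $2$. So $\pi^2/(2J)=y/(4I)$, which is the first claim.

In the co-ordinate $t$, the WP metric is a constant multiple of $J^{-1}(|1+2At|^2+O(|t|^2))|dt|^2$. By the theorem of Ahlfors, $d\log J=4\re(A\,dm)$ at $m=0$. By (\ref{e.disc}), $d\log y_\lambda=-2\re((\bar\lambda/\lambda)\,dm)$ there. Hence $d\log J=2\sum|\hat\nu_\lambda|^2\,d\log y_\lambda$, which is the formula for $dJ$.

Finally, the curvature equation $\Delta\log w=-w^{-2}$ reads $\mu\Delta\mu=|\nabla\mu|^2-2\mu$, that is,
\[
\operatorname{div}(\mu\nabla\mu)=2|\nabla\mu|^2-2\mu .
\]
Near the puncture the metric is $|d\zeta|/(|\zeta|\log(1/|\zeta|))$ in a holomorphic co-ordinate $\zeta$, so $\mu$ and $\nabla\mu$ tend to $0$ there. Integrating over the torus, we get
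\begin{equation}\label{e.energy}
\av{|\nabla\mu|^2}=I .
\end{equation}
By Parseval's identity, this says that $\sum 4\pi^2I|\hat\nu_\lambda|^2/(y\,y_\lambda)=1$, that is, $\sum p_\lambda=1$.
\end{proof}

\subsection{The size of $J$:}

\begin{lemma}\label{l.cusp}
We have $J\geqslant y+(12\log2)/\pi$ on $\HH$, and $J-y$ is bounded on $\mathcal F$. As $y\to\infty$, uniformly in $x$,
\[
\hat\nu_{\pm1}\to-\tfrac12,\qquad \nabla J\to(0,1).
\]
\end{lemma}

\begin{proof}
On $\mathcal F$ we have $|\lambda|\geqslant1$ for all $\lambda\ne0$. So $|\nabla J|\leqslant1$ by (\ref{e.identity}), and $J-y$ is non-increasing along vertical rays in $\mathcal F$. In particular, it is bounded above on $\mathcal F$. For the lower bound, it now suffices to show that
\begin{equation}\label{e.liminf}
\liminf_{y\to\infty}\,(J-y)\geqslant6\delta_0,\qquad \delta_0=\frac{\log16}{2\pi}.
\end{equation}
The bound then holds on $\mathcal F$, and hence on $\HH$ by invariance.

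Let $|dz|/w_\infty$ be the hyperbolic metric of $\CC\setminus\ZZ$, which covers $\CC\setminus\{0,1\}$ by $\zeta=e^{2\pi iz}$. The elliptic modular function has the expansion $16q+O(q^2)$. So the hyperbolic density of $\CC\setminus\{0,1\}$ has reciprocal $|\zeta|(\log(16/|\zeta|)+o(1))$ as $\zeta\to0$. Therefore $w_\infty=\im z+\delta_0+o(1)$ as $\im z\to+\infty$.

Fix $0<\delta<\delta_0$, and choose $\eta>0$ such that $w_\infty>\eta+\delta$ on the line $\im z=\eta$. The domains $\{|\im z|<y\}\setminus\ZZ$ lie in $\CC\setminus\Lambda$. They are $1$-periodic and exhaust $\CC\setminus\ZZ$ as $y\to\infty$, so their hyperbolic metrics converge to $|dz|/w_\infty$ uniformly on this line. By the Schwarz lemma, $w\geqslant\eta+\delta$ on the line when $y$ is large. By the symmetry $z\mapsto\tau-z$, the same holds on $\im z=y-\eta$.

Put
\[
Y=y+2\delta,\qquad W=\frac Y\pi\sin\frac{\pi(\im z+\delta)}{Y}.
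\]
Then $W\leqslant w$ on the two lines, and $\Delta\log(W/w)=w^{-2}-W^{-2}$ between them. So the periodic function $\log(W/w)$ has no positive interior maximum, and $w\geqslant W$ between the lines. Consequently,
\[
J=\frac{2\pi^2}{y^2}\int_{\CC/\Lambda}w^2\geqslant\frac{2\pi^2}{y^2}\Big(\frac{Y^3}{2\pi^2}-\frac23(\eta+\delta)^3\Big)=y+6\delta+O(1/y).
\]
This proves (\ref{e.liminf}).

The Schwarz lemma applied to the strip $0<\im z<y$ gives $\mu\geqslant(y/\pi)^2\sin^2(\pi\im z/y)$. The ratio of the averages of the two sides is $J/y$, which tends to $1$. Hence $\av{|\nu-2\sin^2(\pi\im z/y)|}\to0$. It follows that $\hat\nu_{\pm1}\to-1/2$ and $p_{\pm1}\to1/2$. As $y_{\pm1}=y$ and $|\nabla y_\lambda|\leqslant1$ for $y\geqslant1$, the last claim follows from (\ref{e.identity}).
\end{proof}

From now on, we put
\[
c=\frac{13}5<\frac{12\log2}{\pi},\qquad \phi=\frac12\log J .
\]
Lemma \ref{l.cusp} and invariance give $y_\lambda<J$ for all $\lambda \neq 0$. So (\ref{e.identity}) implies
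\begin{equation}\label{e.half}
|\nabla_{\hyp}\phi|\leqslant\sum p_\lambda\frac{y_\lambda}{2J}<\frac12 .
\end{equation}

\subsection{The geodesic equation:}
We write the Euclidean unit tangent of an oriented curve in $\HH$ as $(\cos\theta,-\sin\theta)$, and its left normal as $\mathbf n=(\sin\theta,\cos\theta)$. A prime denotes the derivative in Euclidean arc-length, and a dot the derivative in hyperbolic arc-length. The hyperbolic geodesic curvature, counted positive for right turns, is
\begin{equation}\label{e.kappa}
\kappa=y\theta'-\cos\theta=\dot\theta-\cos\theta .
\end{equation}
The geodesics of $|d\tau|^2/(y^2J)$ are the curves with $\theta'=\partial_{\mathbf n}\log(y\sqrt J)$, that is, with $\kappa=y\,\partial_{\mathbf n}\phi$.

\begin{corollary}\label{c.geodesic}
Along every WP geodesic, $|\kappa|<1/2$ and
\begin{equation}\label{e.upper}
\kappa\leqslant\frac{y\max\{\cos\theta,\,y^{-2}\}}{2(y+c)} .
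\end{equation}
Moreover, at each point there is $\alpha\in[0,1/2]$ such that $|\kappa-\alpha\cos\theta|\leqslant y^{-2}/2$.
\end{corollary}

\begin{proof}
The first bound is (\ref{e.half}). For the others, write $\kappa=(y/2J)\sum p_\lambda\partial_{\mathbf n}y_\lambda$ with $\lambda=a+b\tau$. If $b=0$, then $\partial_{\mathbf n}y_\lambda=a^{-2}\cos\theta$. If $b\ne0$, then $|\partial_{\mathbf n}y_\lambda|\leqslant|\lambda|^{-2}\leqslant y^{-2}$. Now use $\sum p_\lambda=1$ and $J\geqslant y+c$.
\end{proof}

\section{Deviations during excursions}\label{s.excursion}

We show that a curve obeying (\ref{e.upper}), which starts horizontally at height $H$, travels further sideways than the distance $\beta H$ predicted by the cusp model, by a definite margin. Put
\[
f(u)=\frac{u}{\sqrt{1-u^2}},\qquad u_0(y)=\frac{y\sqrt{y+c}}{H\sqrt{H+c}} .
\]

\begin{lemma}\label{l.integral}
For every $H>0$, we have $\displaystyle\int_0^Hf(u_0(y))\,dy\geqslant\beta H+0.56\,\frac H{H+c}$.
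\end{lemma}

\begin{proof}
Put $y=Ht$ and $\epsilon=c/(H+c)$. Then $u_0^2=q$, where $q=(1-\epsilon)t^3+\epsilon t^2$. Write $f(u_0)=\sqrt q+G(q)$. The function $G$ is a sum of positive multiples of the powers $q^{n+1/2}$ with $n\geqslant1$, so it is convex. Its tangent line at $t^3$ and an integration by parts give
\begin{align*}
\int_0^1G(q)\,dt&\geqslant\int_0^1G(t^3)\,dt+\epsilon\int_0^1t^2(1-t)\,\frac{dG}{dq}(t^3)\,dt\\
&=\Big(1+\frac\epsilon3\Big)\int_0^1G(t^3)\,dt=\Big(1+\frac\epsilon3\Big)\Big(\beta-\frac25\Big).
\end{align*}
By concavity of the square root, $\int_0^1\sqrt q\,dt\geqslant\frac25(1-\epsilon)+\frac12\epsilon$. The sum of the two bounds is $\beta+\epsilon(\beta/3-1/30)$. We multiply by $H$ and note that $c(\beta/3-1/30)>0.56$.
\end{proof}

\begin{proposition}\label{p.barrier}
Let $H\geqslant3.4$. Let $\sigma$ be a compact $C^1$, piecewise smooth arc in $\{y\geqslant1/2\}$ that starts at $iH$ with $\theta=0$. Suppose that $\sigma$ satisfies $\kappa>-1$ and (\ref{e.upper}). Then:
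\begin{enumerate}
\item $\sigma$ is disjoint from the disc $\{|\tau|\leqslant\beta H\}$;
\item if $\sigma$ reaches the line $y=1/2$, it does so at a point with $x>\beta H+0.16$.
\end{enumerate}
\end{proposition}

\begin{proof}
By (\ref{e.kappa}), $\theta'>0$ wherever $\theta=0$. So $\theta>0$ after the initial point. As long as $\theta<\pi$, the arc descends, and we may regard $x$ and $u=\cos\theta$ as functions of $y$. We have $dx/dy=-f(u)$ and $du/dy=\theta'$. So (\ref{e.upper}) becomes
\[
\frac{du}{dy}\leqslant\Phi(y,u):=\frac uy+\frac{\max\{u,y^{-2}\}}{2(y+c)},\qquad u(H)=1 .
\]
The function $\Phi$ is Lipschitz in $u$. Since we integrate downwards, any function $\tilde u$ with $d\tilde u/dy\geqslant\Phi(y,\tilde u)$ that is at most $u$ at some height remains at most $u$ below that height.

Define $y_1<H$ by $u_0(y_1)=y_1^{-2}$, that is, by $y_1^3\sqrt{y_1+c}=H\sqrt{H+c}$. As $H\sqrt{H+c}>8.32$, we have $y_1>1.59$. Put
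\[
u_1(y)=\begin{cases}u_0(y)&\text{if } y_1\leqslant y\leqslant H,\\ u_0(y)-\frac1{16}y^{-3/2}&\text{if } 1/2\leqslant y<y_1 .\end{cases}
\]
On $[y_1,H]$ we have $u_0\geqslant y^{-2}$, so $du_0/dy=\Phi(y,u_0)$. On $[1/2,y_1)$ we have $u_1\leqslant y^{-2}$ and
\[
\frac{du_1}{dy}-\frac{u_1}y=\frac{u_0}{2(y+c)}+\frac5{32}\,y^{-5/2}\geqslant\frac1{2y^2(y+c)},
\]
because $y+c\geqslant2\sqrt{cy}\geqslant\frac{16}5\sqrt y$. Applying the comparison principle on the two intervals in turn, we get $u\geqslant u_1$.

Since $u_1>-1/4$, the angle $\theta$ never approaches $\pi$. So all of $\sigma$ is a graph over $y$, and
\[
x(y)\geqslant X(y):=\int_y^Hf(u_1(t))\,dt .
\]
To estimate $X(1/2)$, write
\[
X(1/2)=\int_0^Hf(u_0)-\int_0^{1/2}f(u_0)-\int_{1/2}^{y_1}\big(f(u_0)-f(u_1)\big).
\]
On $[0,1/2]$ we have $u_0\leqslant0.212\,y$ and $f(u_0)\leqslant1.006\,u_0$. So the second integral is less than $0.027$.

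On $[1/2,y_1)$, both $|u_0|$ and $|u_1|$ are at most $M=\max\{y_1^{-2},1/4\}$. As $df/du=(1-u^2)^{-3/2}$, the third integral is at most
\[
\tfrac18(1-M^2)^{-3/2}\big(\sqrt2-y_1^{-1/2}\big).
\]
We combine this with Lemma \ref{l.integral} in two cases.
\begin{itemize}
\item Suppose $y_1\leqslant2$. Then $M<0.4$, and the third integral is less than $1.3/(8\sqrt2)<0.115$. As $H\geqslant3.4$, we get $X(1/2)-\beta H>0.317-0.027-0.115$.
\item Suppose $y_1>2$. Then $M=1/4$, and the third integral is less than $1.102\sqrt2/8<0.195$. Also $H\sqrt{H+c}>8\sqrt{4.6}$, which forces $H>5.8$. We get $X(1/2)-\beta H>0.386-0.027-0.195$.
\end{itemize}
In both cases $X(1/2)>\beta H+0.16$, which proves (2).

For (1), let $1/2\leqslant y\leqslant\beta H$. As $u_1(t)\leqslant u_0(t)\leqslant t/H\leqslant t/(\beta H)$, we have
\[
x(y)\geqslant X(1/2)-\int_{1/2}^yf\Big(\frac t{\beta H}\Big)dt>\beta H-\int_0^yf\Big(\frac t{\beta H}\Big)dt=\sqrt{\beta^2H^2-y^2}.\qedhere
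\]
\end{proof}

\section{Fellow travelling}\label{s.fellow}

We use the values $\tanh R_*=0.2838\ldots$ and $\sinh R_*=0.2960\ldots$.

\subsection{Proof of Theorem \ref{t.main}(1):}
Let $\gamma=\gamma_{\WP}[p,q]$. Let $L$ be the hyperbolic line through $p$ and $q$, and let $r$ be the signed distance to $L$. Suppose that $R=\max_\gamma|r|\geqslant R_*$. We choose the sign of $r$ so that $r(P)=R$ at an interior point $P$ of $\gamma$.

At $P$, the segment $\gamma$ is tangent to the equidistant curve $\mathcal E=\{r=R\}$. Orient both curves so that $\mathbf n$ points towards increasing $r$. The curvature of $\mathcal E$ is then $\tanh R$. As $\gamma\subset\{r\leqslant R\}$, the curvature of $\gamma$ at $P$ is at least $\tanh R$.

Using the symmetries of $J$, we may assume that $P\in\mathcal F$ and that the common angle $\theta_P$ at $P$ lies in $[0,\pi]$. Let $y_P=\im P$. Since $y_P\geqslant\sqrt3/2$, we have $1/(2y_P(y_P+c))<0.17<\tanh R$. So (\ref{e.upper}) forces
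\begin{equation}\label{e.top}
\frac{y_P\cos\theta_P}{2(y_P+c)}\geqslant\tanh R>0.2838 .
\end{equation}
In particular, $\theta_P<\pi/2$ and $y_P>3.4$.

By (\ref{e.kappa}), the Euclidean curvature of $\mathcal E$ at $P$ is $(\cos\theta_P+\tanh R)/y_P>0$. Thus $\{r\leqslant R\}$ is the intersection of $\HH$ with a Euclidean disc, and $L$ is a semicircle. The hypotheses of Proposition \ref{p.barrier} are invariant under horizontal translations, so we may measure $x$ from the centre of $L$.

Let $iH$ be the highest point of $\mathcal E$. Then $H\geqslant y_P>3.4$, the radius of $L$ is $He^{-R}\leqslant\beta H$, and
\begin{equation}\label{e.region}
\{r\leqslant R\}=\{x^2\leqslant(H-y)(y+e^{-2R}H)\}.
\end{equation}
Let $\sigma$ be the arc that follows $\mathcal E$ from $iH$ to $P$, and then follows $\gamma$ until it reaches either the line $y=1/2$ or an endpoint of $\gamma$. On the first piece, $\kappa=\tanh R$, $y\geqslant y_P$ and $\cos\theta\geqslant\cos\theta_P$. So (\ref{e.top}) shows that (\ref{e.upper}) holds there. On the second piece, Corollary \ref{c.geodesic} applies. Hence $\sigma$ satisfies the hypotheses of Proposition \ref{p.barrier}.

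By part (1) of that proposition, $\sigma$ misses $L$, so it cannot end at $p$ or $q$. By part (2), it ends at a point with $y=1/2$ and $x>\beta H+0.16$. However, $\sigma$ lies in the region (\ref{e.region}). There, the inequality of arithmetic and geometric means gives
\[
x\leqslant\tfrac12\Big(\beta(H-y)+\frac{y+\beta^2H}{\beta}\Big)=\beta H+y\sinh R_* .
\]
For $y=1/2$ this is less than $\beta H+0.15$, a contradiction. We conclude that $|r|<R_*$ on $\gamma$.

It remains to show that the projection is monotone. Use Fermi co-ordinates about $L$, so that $g_{\hyp}=\cosh^2r\,dt^2+dr^2$, and put $E=\dot t\cosh^2r$. Since $\partial_t$ is a Killing field,
\[
|\dot E|=|\kappa\,\dot r|\cosh r\leqslant\tfrac12\Big|\frac{d}{ds}\sinh r\Big|,
\]
where $s$ is hyperbolic arc-length. At a critical point of $r$ we have $|E|=\cosh r\geqslant1$. Such points exist by Rolle's theorem, and any point of $\gamma$ is joined to one by a sub-arc on which $r$ is monotone. Therefore $|E|\geqslant1-\sinh R_*>0$ everywhere, and $t$ is strictly monotone along $\gamma$. \qed

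\subsection{Proof of Theorem \ref{t.main}(2):}\label{s.rays}
Parametrise the WP ray $\gamma_v$ from $p$ with direction $v$ by hyperbolic arc-length $s$. It is defined for all $s\geqslant0$, because a path of finite hyperbolic length stays in a compact set.

Take hyperbolic polar co-ordinates $(\rho,\vartheta)$ at $p$. Let $\omega$ be the clockwise angle from the outward radial direction to $\dot\gamma_v$. Then $\omega(0)=0$ and
\begin{equation}\label{e.polar}
\dot\rho=\cos\omega,\qquad \dot\omega=\kappa-\coth\rho\,\sin\omega,\qquad|\dot\vartheta|=\frac{|\sin\omega|}{\sinh\rho}.
\end{equation}
As $|\kappa|<1/2$, we have $|\omega|<\pi/6$ for all time. Hence $\dot\rho\geqslant\sqrt3/2$, and $\gamma_v$ crosses each circle about $p$ exactly once. Let $\psi_\rho(v)$ be the polar angle of the crossing at radius $\rho$. By (\ref{e.polar}), $\psi_\rho(v)$ converges as $\rho\to\infty$. So $\gamma_v$ has an ideal endpoint, the limit is $\psi(v)$, and for an absolute constant $K$,
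\begin{equation}\label{e.tail}
|\psi(v)-\psi_\rho(v)|\leqslant Ke^{-\rho}\qquad(\rho\geqslant1).
\end{equation}

We now apply part (1) to longer and longer sub-segments of a ray or a line, and pass to the limit. For a line, the corresponding hyperbolic segments all pass within $R_*$ of a fixed point, so the two ideal endpoints are distinct. \qed

\subsection{Optimality:}

\begin{lemma}\label{l.arch}
Let $\gamma_n$ be WP segments or rays, and let $L_n$ be the hyperbolic lines through their endpoints. Suppose that $\gamma_n$ has a horizontal tangent at $P_n$, that $\im P_n\to\infty$, and that the distances from $P_n$ to the endpoints of $\gamma_n$ tend to infinity. Then the distance from $P_n$ to $L_n$ tends to $R_*$.
\end{lemma}

\begin{proof}
Apply the hyperbolic isometry $\tau\mapsto(\tau-\re P_n)/\im P_n$. By Lemma \ref{l.cusp}, the geodesic equations of the rescaled metrics converge, uniformly on compact sets, to $\dot\theta=\frac32\cos\theta$. So the rescaled curves converge on compact time intervals to the solution through $i$ with $\theta=0$. This solution satisfies $\cos\theta=y^{3/2}$, so it is the arch
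\[
x=\pm\int_y^1f(t^{3/2})\,dt .
\]
By (\ref{e.beta}), its ideal endpoints are $\pm\beta$.

By parts (1) and (2) of the theorem, the rescaled lines pass within $R_*$ of $i$, and the whole arch lies within $R_*$ of any limit of these lines. Such a limit must be the semicircle with endpoints $\pm\beta$. Its distance from $i$ is $\log(1/\beta)=R_*$.
\end{proof}

\subsection*{Proof of Theorem \ref{t.main}(3):}
The segment $\gamma_{\WP}[i-n,i+n]$ is invariant under $\tau\mapsto-\bar\tau$. So it crosses the imaginary axis horizontally, and by part (1) it does so at height at least $\beta n$. Lemma \ref{l.arch} applies.

Next, suppose that a WP ray ends at an irrational number with unbounded coefficients. The hyperbolic ray to this number has unbounded image in the modular surface. By part (2), so does the WP ray. Hence it has $\mathrm{SL}(2,\ZZ)$-translates that reach arbitrarily large heights. Each translate starts at uniformly bounded height and ends at a real number, so it has a highest point. Lemma \ref{l.arch} applies to these points. \qed

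\section{The circle map}\label{s.circle}

\subsection{Curvature:}
Write the Gauss curvature of the metric $J^{-1}g_{\hyp}$ as $-kJ$.

\begin{lemma}\label{l.curv}
We have $2/3\leqslant k<3/2$ on $\HH$, and $k\to3/2$ uniformly as $y\to\infty$.
\end{lemma}

The limit agrees with Wolpert's asymptotic formula for the curvature \cite{Wol12}.

\begin{proof}
In the notation of Section \ref{s.factor}, the curvature of $g_{\WP}$ is $-4Ik/y$. So (\ref{e.TW}) gives $I^3k=\av{\mu h_0}$, where $h_0=D(\mu^2)$ solves $\Delta h_0-2h_0/\mu=-2\mu$. By the Dirichlet principle,
\[
I^3k=\max_h\ \Big\langle 2\mu h-\frac12|\nabla h|^2-\frac{h^2}\mu\Big\rangle,
\]
where $h$ ranges over the Sobolev space $H^1$ of the hyperbolic surface. Such functions also lie in $H^1$ of the flat torus, as $\mu$ is bounded and a point is removable.

We have $2Ih-h^2/\mu\leqslant I^2\mu$ pointwise. Maximising over each Fourier mode separately, we also have
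\[
\Big\langle2(\mu-I)h-\frac12|\nabla h|^2\Big\rangle\leqslant2I^2\sum_{\lambda\neq0}|\hat\nu_\lambda|^2\frac{y\,y_\lambda}{4\pi^2}=I^3\sum_{\lambda\ne0}p_\lambda\frac{y_\lambda^2}{2J^2}<\frac{I^3}2 .
\]
Adding the two estimates gives $k<3/2$.

For the lower bound, take $h$ to be the best multiple of $\mu$. With (\ref{e.energy}), this gives
\[
k\geqslant\tfrac23\av{\nu^2}^2\geqslant\tfrac23\big(1+2|\hat\nu_1|^2\big)^2 .
\]
The right side is at least $2/3$, and it tends to $3/2$ by Lemma \ref{l.cusp}.
\end{proof}

\subsection{Jacobi fields:}
We keep the notation of Section \ref{s.rays}. From here on, $K$ denotes a positive constant that depends only on $p$ and may change from line to line.

Let $j(s)$ be the length, in the metric $J^{-1}g_{\hyp}$, of the normal component of $\partial\gamma_v(s)/\partial v$. Its hyperbolic length is $N=je^\phi$. In terms of hyperbolic arc-length, the Jacobi equation is $\ddot j+\dot\phi\,\dot j=kj$. Hence $j$ and $U=\dot j/j$ are positive for $s>0$, and
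\begin{equation}\label{e.riccati}
\dot U=k-U^2-\dot\phi\,U,\qquad|\dot\phi|<\tfrac12 .
\end{equation}
By compactness, $j$ and $U$ lie between $1/K$ and $K$ at $s=1$. As $\dot U<0$ when $U\geqslant3/2$, we have $U\leqslant K$ for $s\geqslant1$.

The derivative of $\psi_\rho$ is $N/(\cos\omega\sinh\rho)$, evaluated at the crossing point. So
\begin{equation}\label{e.derivative}
K^{-1}Ne^{-\rho}\leqslant\frac{d\psi_\rho}{dv}\leqslant KNe^{-\rho}\qquad(\rho\geqslant1).
\end{equation}
By (\ref{e.tail}), the map $\psi$ is therefore continuous, monotone and of degree one.

\begin{lemma}\label{l.growth}
For $\rho\geqslant1$, we have $K^{-1}e^{\sqrt{2/3}\,\rho}\leqslant N\leqslant Ke^{3\rho/2}$.
\end{lemma}

\begin{proof}
By (\ref{e.riccati}), the derivative of $\log(j^2Ue^\phi)$ is $U+k/U\geqslant2\sqrt{2/3}$. The lower bound follows, since $U\leqslant K$, $\phi>0$ and $s\geqslant\rho$.

For the upper bound, put $V=U-5/4$. Then (\ref{e.riccati}) and Lemma \ref{l.curv} give
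\[
\frac d{ds}\Big(\log j+\frac\phi2+\frac{2U}5\Big)=\frac{2k}5+\frac58-\frac25\big(V^2+\dot\phi V\big)\leqslant\frac35+\frac58+\frac1{40}=\frac54 .
\]
Hence $\log N\leqslant\frac54s+\frac12\phi+K$.

Fix $s$, and move the ray by $\mathrm{SL}(2,\ZZ)$ so that $\gamma_v(s)\in\mathcal F$. Then $\phi\leqslant\frac12\log y+K$ at this point, by Lemma \ref{l.cusp}. Let $Y_0\geqslant1$ be an upper bound for the heights of the points in the orbit of $p$. Let $s_1\leqslant s$ be the last time at which $y\leqslant Y_0$. We have $\log y(s)\leqslant\log Y_0+s-s_1$ and $s_1\leqslant(2/\sqrt3)\rho(s_1)$. Therefore
\[
\log N\leqslant\tfrac54s_1+\tfrac32(s-s_1)+K\leqslant\tfrac32\big(\rho(s_1)+s-s_1\big)+K .
\]
It remains to show that $s-s_1\leqslant\rho(s)-\rho(s_1)+5$.

We may assume $s_1<s$. All integrals below are over $[s_1,s]$, where $y\geqslant1$. By (\ref{e.kappa}) and the last part of Corollary \ref{c.geodesic},
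\[
\frac{d}{ds}\sin\theta\geqslant\cos^2\theta-\frac1{2y^2},\qquad \frac d{ds}\,\frac{\sin\theta}{y^2}\geqslant\frac1{2y^2},\qquad\kappa^2\leqslant\frac12\Big(\cos^2\theta+\frac1{y^2}\Big).
\]
The second inequality uses the first and $\dot y=-y\sin\theta$. It gives $\int y^{-2}\leqslant4$. The first then gives $\int\cos^2\theta\leqslant4$, and the third gives $\int\kappa^2\leqslant4$.

By (\ref{e.polar}), the derivative of $1-\cos\omega$ is at most $\frac12(\kappa^2-\sin^2\omega)$. So
\[
(s-s_1)-(\rho(s)-\rho(s_1))=\int(1-\cos\omega)\leqslant\int\sin^2\omega\leqslant1+\int\kappa^2\leqslant5 .\qedhere
\]
\end{proof}

\subsection*{Proof of Theorem \ref{t.holder}:}
Let $B\subset S^1$ be an arc, and let $|B|$ denote its length. By (\ref{e.tail}), (\ref{e.derivative}) and Lemma \ref{l.growth}, for all $\rho\geqslant1$,
\[
|\psi(B)|\leqslant K\big(e^{\rho/2}|B|+e^{-\rho}\big),\qquad |B|\leqslant Ke^{-\sqrt{2/3}\,\rho}\big(e^\rho|\psi(B)|+1\big).
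\]
The second inequality shows that $\psi$ collapses no arc, so it is a homeomorphism. For short arcs, we take $e^{-3\rho/2}=|B|$ in the first inequality and $e^{-\rho}=|\psi(B)|$ in the second. This gives the two H\"older estimates.

To see that $2/3$ is optimal, let $\vartheta_0$ be the direction of the vertical ray from $p$ to $\infty$. For large $\rho$, put
\[
B=\psi^{-1}\big([\vartheta_0-e^{-\rho},\vartheta_0+e^{-\rho}]\big).
\]
Let $v\in B$ and $1\leqslant\rho_1\leqslant\rho$. By (\ref{e.tail}), $|\psi_{\rho_1}(v)-\vartheta_0|\leqslant Ke^{-\rho_1}$. So the point of $\gamma_v$ at radius $\rho_1$ is within distance $K$ of the point of the vertical ray at the same radius. In particular, its height is at least $e^{\rho_1}/K$.

Fix $0<\epsilon<1/2$. By Lemma \ref{l.curv}, there is a time $s_0$, independent of $v$ and $\rho$, such that $k\geqslant3/2-\epsilon$ from time $s_0$ until $\gamma_v$ reaches radius $\rho$. During this period, (\ref{e.riccati}) gives $\dot U\geqslant\epsilon$ whenever $U\leqslant1-\epsilon$. So $U\geqslant1-\epsilon$ from time $s_0+1/\epsilon$ onwards. Since $e^\phi\geqslant\sqrt y$, we get $N\geqslant K_\epsilon^{-1}e^{(3/2-\epsilon)\rho}$ at radius $\rho$, where $K_\epsilon$ depends only on $p$ and $\epsilon$.

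As $|\psi_\rho(B)|\leqslant Ke^{-\rho}$, it follows from (\ref{e.derivative}) that $|B|\leqslant KK_\epsilon e^{-(3/2-\epsilon)\rho}$. But $|\psi(B)|=2e^{-\rho}$. So no H\"older exponent of $\psi$ exceeds $(3/2-\epsilon)^{-1}$, and we let $\epsilon\to0$. \qed

\begin{thebibliography}{Wol12}

\bibitem[Ahl]{Ahl} L. V. Ahlfors, \emph{Some remarks on Teichm\"uller's space of Riemann surfaces}, Ann. of Math. (2) \textbf{74} (1961), 171--191.

\bibitem[BMM]{BMM} J. Brock, H. Masur and Y. Minsky, \emph{Asymptotics of Weil--Petersson geodesics II: bounded geometry and unbounded entropy}, Geom. Funct. Anal. \textbf{21} (2011), 820--850.

\bibitem[BM]{BM} J. Brock and B. Modami, \emph{Recurrent Weil--Petersson geodesic rays with non-uniquely ergodic ending laminations}, Geom. Topol. \textbf{19} (2015), 3565--3601.

\bibitem[Gad]{Gad} V. Gadre, \emph{Weil--Petersson geodesics on the modular surface}, arXiv:2011.12034.

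\bibitem[Ham]{Ham} U. Hamenst\"adt, \emph{Teichm\"uller flow and Weil--Petersson flow}, arXiv:1505.01113.

\bibitem[McM]{McM} C. T. McMullen, \emph{The moduli space of Riemann surfaces is K\"ahler hyperbolic}, Ann. of Math. (2) \textbf{151} (2000), 327--357.

\bibitem[MZ]{MZ} R. Melrose and X. Zhu, \emph{Boundary behaviour of Weil--Petersson and fiber metrics for Riemann moduli spaces}, arXiv:1606.01158.

\bibitem[OW]{OW} K. Obitsu and S. A. Wolpert, \emph{Grafting hyperbolic metrics and Eisenstein series}, arXiv:0704.3169.

\bibitem[TZ]{TZ} L. A. Takhtajan and P. G. Zograf, \emph{A local index theorem for families of $\bar\partial$-operators on punctured Riemann surfaces and a new K\"ahler metric on their moduli spaces}, Comm. Math. Phys. \textbf{137} (1991), 399--426.

\bibitem[Tro]{Tro} A. J. Tromba, \emph{On a natural algebraic affine connection on the space of almost complex structures and the curvature of Teichm\"uller space with respect to its Weil--Petersson metric}, Manuscripta Math. \textbf{56} (1986), 475--497.

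\bibitem[Wol86]{Wol86} S. A. Wolpert, \emph{Chern forms and the Riemann tensor for the moduli space of curves}, Invent. Math. \textbf{85} (1986), 119--145.

\bibitem[Wol87]{Wol87} S. A. Wolpert, \emph{Geodesic length functions and the Nielsen problem}, J. Differential Geom. \textbf{25} (1987), 275--296.

\bibitem[Wol10]{Wol10} S. A. Wolpert, \emph{Families of Riemann surfaces and Weil--Petersson geometry}, CBMS Regional Conference Series in Mathematics 113, Amer. Math. Soc., 2010.

\bibitem[Wol12]{Wol12} S. A. Wolpert, \emph{Geodesic-length functions and the Weil--Petersson curvature tensor}, arXiv:1008.2293.

\end{thebibliography}
\end{document}
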